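\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Quasi-polynomial constants in Ramsey-type $\chi$-bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Oum proved that a graph $G$ with no induced copy of a fixed path or broom, and no induced complete $m$-partite graph with parts of size $s$, satisfies $\chi(G)\le s^{O(m)}R(s,\omega(G)+1)$. We reduce the factor $s^{O(m)}$ to $(ms)^{O(\log m)}$. The bound comes from a partition into biclique-free induced subgraphs whose number does not depend on $\omega(G)$. For paths and $s=2$, we also strengthen their linear $\chi$-bound to a partition into boundedly many chordal graphs.

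In addition we answer two of their questions. Average degree $(4/c)^{3|T|}t$ forces an induced copy of a tree $T$ in a $(c,t)$-sparse graph, and the $P_k$-free class is not $\chi$-dense when $k\ge6$.
\end{abstract}
\maketitle

\section{Introduction}

We consider finite simple graphs, and write $\chi$, $\alpha$ and $\omega$ for the chromatic, stability and clique numbers. A \emph{copy} of $H$ is an induced subgraph isomorphic to $H$, and a graph with no copy of $H$ is \emph{$H$-free}. Let $P_k$ be the path on $k$ vertices, and let $\overline{mK_s}$ be the complete $m$-partite graph with parts of size $s$. The Ramsey number $R(s,w)$ is the least number of vertices that forces a stable set of size $s$ or a clique of size $w$. For $k,\ell\ge1$, the \emph{$(k,\ell)$-broom} is a $k$-vertex path with $\ell$ leaves attached to its last vertex. The first vertex of the path is its \emph{root}. Thus the $(k,1)$-broom is $P_{k+1}$.

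Our starting point is the following theorem.

\begin{theorem}[Nguyen and Oum {\cite[Theorem 1.4]{NO}}]\label{thm:NO}
For all integers $m\ge1$, $s\ge2$ and $k\ge3$, every $\{P_k,\overline{mK_s}\}$-free graph $G$ satisfies
\[\chi(G)<(2s^{k-3})^{m-1}(4s+1)\cdot R(s,\omega(G)+1).\]
\end{theorem}

Their argument also covers brooms. It removes one part of $\overline{mK_s}$ at a time, and so the constant in front of the Ramsey number is exponential in $m$. We make it quasi-polynomial.

\begin{theorem}\label{thm:main}
For every broom $T$, and in particular for every path, there exists $C=C(T)$ such that for all integers $m,s\ge2$, every $\{T,\overline{mK_s}\}$-free graph $G$ satisfies
\[\chi(G)\le (ms)^{C\log m}\cdot R(s,\omega(G)+1).\]
\end{theorem}

To compare this with earlier work, let $f_k(w)$ be the largest chromatic number of a $P_k$-free graph with clique number $w$. A graph with clique number $m-1$ is $\overline{mK_2}$-free, and $R(2,m)=m$. So for $s=2$, the constant in Theorem~\ref{thm:NO} cannot be less than $f_k(m-1)/m$.
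\begin{itemize}
\item Gy\'arf\'as~\cite{Gy} proved an exponential upper bound on $f_k$, and a Ramsey lower bound of the form $w^{\Omega(k)}$. Hence the constant grows at least polynomially in $m$, with degree growing with $k$.
\item Nguyen~\cite{Ng} proved that $f_5$ is polynomially bounded, and Huang and Zhou~\cite{HZ} did the same for $f_7$.
\item For general $k$, Zhou, Huang and Zhou~\cite{ZHZ} proved that $f_k(w)\le w^{O_k(\log w)}$. Theorem~\ref{thm:main} contains this as the case $s=2$, $m=w+1$. Their bound does not itself improve Theorem~\ref{thm:NO}, where $\omega(G)$ may be arbitrarily large compared with $m$.
\end{itemize}

Behind Theorem~\ref{thm:main} is a structural result in which the clique number plays no part.

\begin{theorem}\label{thm:partition}
For every broom $T$ there exists $C=C(T)$ with the following property. For all integers $m,s\ge2$ there is a positive integer $t\le m^Cs$ such that the vertex set of every $\{T,\overline{mK_s}\}$-free graph can be partitioned into at most $(ms)^{C\log m}$ sets, each inducing a $K_{t,t}$-free graph.
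\end{theorem}

When $s=2$, Theorem~\ref{thm:NO} says that the $\{P_k,\overline{mK_2}\}$-free class is linearly $\chi$-bounded; the case $m=2$ is the $\{P_k,C_4\}$-free class. Chordal graphs are perfect, so the next result is a structural strengthening of this fact.

\begin{theorem}\label{thm:chordal}
For all integers $k,m\ge1$ there exists $q$ such that the vertex set of every $\{P_k,\overline{mK_2}\}$-free graph can be partitioned into at most $q$ sets, each inducing a chordal graph.
\end{theorem}

Neither exclusion in Theorem~\ref{thm:chordal} can be relaxed.
\begin{itemize}
\item For $k\ge5$, one cannot replace $\overline{mK_2}$ by a graph $H$ that is not an induced subgraph of any $\overline{mK_2}$. If $H$ is not complete multipartite, then $\overline{nK_n}$ is $\{P_k,H\}$-free, and its chordal induced subgraphs have fewer than $2n$ vertices. Otherwise $\alpha(H)\ge3$. The graphs with $\alpha\le2$ are then $\{P_k,H\}$-free, and $\chi/\omega$ is unbounded among them~\cite{Kim}.
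\item For $m\ge2$, one cannot replace $P_k$ by any other tree. The line graph of a $d$-regular graph $J$ of girth at least five is $\{K_{1,3},C_4\}$-free. Its chordal induced subgraphs correspond to forests of $J$, so at least $d/2$ parts are needed.
\end{itemize}

To pass from Theorem~\ref{thm:partition} to Theorem~\ref{thm:main} we use induced trees in locally sparse graphs. A graph is \emph{$(c,t)$-sparse} if for all vertex sets $A,B$ of size at least $t$, possibly intersecting, at most $(1-c)|A||B|$ pairs in $A\times B$ are adjacent. Fox, Nenadov and Pham~\cite{FNP} showed that such a graph contains a given tree $T$ as an induced subgraph once its average degree is a large enough multiple of $t$. Nguyen and Oum~\cite[Theorem 1.10]{NO} obtained the multiple $(4/c)^{4\rho|T|}$, where $\rho$ is the radius of $T$, and asked for an exponent linear in $|T|$. We provide one.

\begin{theorem}\label{thm:sparse}
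Let $T$ be a tree, let $c\in(0,\frac12)$, and let $t\ge1$ be an integer. Let $G$ be a subgraph of a $(c,t)$-sparse graph $\Gamma$. If $G$ has average degree at least $(4/c)^{3|T|}t$, then $G$ has a subgraph isomorphic to $T$ that is induced in $\Gamma$.
\end{theorem}

Our proofs build on two earlier arguments. Section~\ref{sec:layer} follows the decomposition of Zhou, Huang and Zhou~\cite[Lemmas 2.1, 3.1 and 3.2]{ZHZ}. We carry it out with an arbitrary graph in place of their clique, and with brooms in place of paths. A clique that is split in two leaves two cliques of the same total size, but splitting a copy of $\overline{mK_s}$ may destroy every part. Section~\ref{sec:parts} overcomes this by letting $s$ grow as $m$ falls, and Section~\ref{sec:colour} recovers the Ramsey number for the original $s$. Section~\ref{sec:trees} uses the skeletons of~\cite{NO} with a sharper pruning lemma. Finally, Section~\ref{sec:end} shows that the $P_6$-free class is not $\chi$-dense.

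\subsection*{Notation}
Logarithms are to base two, and $|G|$ is the number of vertices of $G$. We identify a vertex set with the subgraph it induces, and connected sets are nonempty. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]:=X\cup N(X)$ and $N_U(X):=U\cap N(X)$. Disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

\section{Colouring the biclique-free parts}\label{sec:colour}

In this section we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:partition} and~\ref{thm:sparse}. The following consequence of Theorem~\ref{thm:sparse} will be used twice. The counting in its proof is that of~\cite[Lemma 3.6]{NO}.

\begin{lemma}\label{lem:colour}
Let $T$ be a tree, let $H$ be a graph with $h\ge1$ vertices, and let $M\ge1$ be an integer. Let $G$ be a $T$-free graph in which every set of $M$ vertices contains a copy of $H$, and no copy of $H$ has $M$ common neighbours. Then $\chi(G)\le2(16h)^{3|T|}M$.
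\end{lemma}

\begin{proof}
Put $c:=1/(4h)$. Suppose that $|A|,|B|\ge2M$ and fewer than $c|A||B|$ pairs in $A\times B$ are nonadjacent. Then at least half of the vertices of $B$ have at least $(1-2c)|A|$ neighbours in $A$. These vertices contain a copy of $H$, which has at least $(1-2ch)|A|\ge M$ common neighbours, a contradiction.

Thus $G$ is $(c,2M)$-sparse. By Theorem~\ref{thm:sparse}, each of its subgraphs has average degree less than $2(16h)^{3|T|}M$. Greedy colouring now proves Lemma~\ref{lem:colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:partition} and~\ref{thm:sparse}]
Take $t$ and the partition of $V(G)$ from Theorem~\ref{thm:partition}. For $p\ge1$, let $M_p$ be the least positive integer such that every set of $M_p$ vertices of $G$ contains a stable set of size $t$ or a copy of $\overline{pK_s}$. Then $M_1\le R(s,\omega(G)+1)$.

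Let $X\subseteq V(G)$ be $\overline{(2p)K_s}$-free with $\alpha(X)<t$. Any $M_p$ vertices of $X$ contain a copy of $\overline{pK_s}$, and hence no such copy in $X$ has $M_p$ common neighbours in $X$. Lemma~\ref{lem:colour} gives
\[|X|\le(t-1)\chi(X)\le2(t-1)(16ps)^{3|T|}M_p.\]
Hence $M_{2p}\le2t(16ps)^{3|T|}M_p$. With $L:=\lceil\log m\rceil$ and $M:=M_{2^L}$, we obtain
\[M\le\bigl(2t(16ms)^{3|T|}\bigr)^L R(s,\omega(G)+1).\]

Since $G$ is $\overline{mK_s}$-free, any $M$ of its vertices contain a stable set of size $t$. So Lemma~\ref{lem:colour} applies to each $K_{t,t}$-free part with $H=\overline{K_t}$, and each part has chromatic number at most $2(16t)^{3|T|}M$. There are $(ms)^{O_T(\log m)}$ parts and $t\le m^{O_T(1)}s$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Layerings with no long rooted broom}\label{sec:layer}

Fix a graph $G$ and an integer $\ell\ge1$. For a connected set $X$ and $j\ge1$, let $B_j(X)$ be the set of $v\in N(X)$ such that for no $i\ge j$ is there an induced $(i,\ell)$-broom with root $v$ and all other vertices in $X$. We use without comment that $B_j(X)\subseteq B_{j+1}(X)$, and that $B_j(X)\cap N(X')\subseteq B_j(X')$ for connected $X'\subseteq X$.

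A set is \emph{tame} if it is contained in a connected set $X$ with $B_1(X)\ne\emptyset$. If $\ell=1$ there are no tame sets, since an edge is a $(1,1)$-broom.

\begin{lemma}\label{lem:prepend}
The following hold.
\begin{enumerate}
\item Let $X\subseteq U$ be connected sets, let $v\in B_{j+1}(U)$ with $j\ge1$, and let $z\in N_U(X)$. If some path from $v$ to $z$ in $U\cup\{v\}$ meets $N[X]$ only in $z$, then $z\in B_j(X)$.
\item Every tame set is $K_{2\ell,2\ell}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may take the path to be induced. It extends any induced broom from $z$ into $X$ to a longer one from $v$ into $U$, and the assertion follows.

For (2), let $v\in B_1(X)$, and suppose that $X$ contains a copy $J$ of $K_{2\ell,2\ell}$. Take a shortest path in $X\cup\{v\}$ from $v$ to a vertex $x$ with a neighbour in $J$. This path is disjoint from $J$. Either $x$ has $\ell$ neighbours on one side of $J$, or it has a neighbour on one side and $\ell$ nonneighbours on the other. In both cases the path extends to an induced broom with root $v$, a contradiction. This proves Lemma~\ref{lem:prepend}.
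\end{proof}

A \emph{$j$-layering} of $Y\subseteq V(G)$ is a labelling $\lambda\colon Y\to\mathbb Z$ such that for every connected $X\subseteq Y$, every $y\in N_Y(X)$ with $\lambda(y)<\min\lambda(X)$ belongs to $B_j(X)$. Its \emph{layers} are the sets $\lambda^{-1}(i)$. For a graph $H$, the layering is \emph{$H$-thin} if every $y\in Y$ lies in a set $X_y\subseteq Y$ such that $\min\lambda(X_y)=\lambda(y)$ and $N_Y(X_y)$ is $H$-free. Both properties are preserved by restricting $\lambda$ to a subset of $Y$.

Let $\mc F$ be a family of subsets of $V(G)$ that is closed under taking subsets. Let $n\mc F$ be the family of unions of at most $n$ members of $\mc F$. Let $\Lambda_j\mc F$ be the family of sets having a $j$-layering with all layers in $\mc F$, and write $\Lambda_j^i$ for the $i$-fold iterate of $\Lambda_j$. Any union of pairwise anticomplete members of $\mc F$ lies in $\Lambda_j\mc F$; in particular $\mc F\subseteq\Lambda_j\mc F$. Splitting each layer into $n$ numbered sets shows that
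\begin{equation}\label{eq:commute}
\Lambda_j(n\mc F)\subseteq n\Lambda_j\mc F.
\end{equation}

The next result trades one $k$-layering for $k$ nested $(k-1)$-layerings. It is important that the depth of nesting does not depend on $H$.

\begin{theorem}\label{thm:decomp}
Let $k\ge2$, let $H$ be a graph with $h\ge1$ vertices, and let $\mc F$ be as above. Let $\mc B$ consist of the subsets of $V(G)$ that are $H$-free, or are complete to a copy of $H$, or are tame, or have an $H$-thin $k$-layering with all layers in $\mc F$. Then
\[\Lambda_k\mc F\subseteq(h+3)^k\Lambda_{k-1}^k\mc B.\]
\end{theorem}

\begin{proof}
Let $\lambda$ be a $k$-layering of a set $Y$ with layers in $\mc F$. Write $\Lambda:=\Lambda_{k-1}$ and $\mu(X):=\min\lambda(X)$. We first show how to separate overlapping sets.

\begin{claim}\label{cl:uncross}
Let $j\ge1$ and $U\subseteq Y$. Let $\mc X$ be a collection of connected sets $X\subseteq U$ such that $N_U(X)$ is an $H$-free subset of $B_j(X)$. Then there is a collection $\mc D$ of pairwise anticomplete connected sets, each contained in a member of $\mc X$, such that $N_U(D)\subseteq B_j(D)$ for all $D\in\mc D$, and $\bigcup\mc X\setminus\bigcup\mc D\in2\Lambda\mc B$.
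\end{claim}

\begin{proof}[Subproof]
List the inclusion-maximal members of $\mc X$ as $X_1,\dots,X_n$ with $\mu(X_1)\le\dots\le\mu(X_n)$. For $y\in\bigcup\mc X$, let $\iota(y)$ be the least $i$ with $y\in N[X_i]$. The sets $C_i:=\{y\in X_i:\iota(y)=i\}$ are pairwise anticomplete. Let $\mc D$ consist of their components.

Let $D$ be a component of $C_i$ and let $z\in N_U(D)$. If $z\notin X_i$, then $z\in B_j(X_i)$ and so $z\in B_j(D)$. Suppose that $z\in X_i$. Since $z\notin C_i$, we have $g:=\iota(z)<i$, and so $X_g$ is disjoint from $N[D]$. The set $X_g\cup\{z\}$ is connected, and by maximality it is not contained in $X_i$. It therefore contains a path from some $x\in N_U(X_i)$ to $z$ whose other vertices all lie in $X_i$. As $x\in B_{j+1}(X_i)$, Lemma~\ref{lem:prepend}(1) gives $z\in B_j(D)$.

Now let $E:=\bigcup\mc X\setminus\bigcup\mc D$. Each $y\in E$ lies in $N_U(X_{\iota(y)})$, and also in some $X_g$ with $g>\iota(y)$. Thus
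\[\lambda(y)\ge\mu(X_g)\ge\mu(X_{\iota(y)}).\]
Let $E^0$ be the set of $y\in E$ with $\lambda(y)=\mu(X_{\iota(y)})$. For such a vertex $\lambda(y)=\mu(X_g)$, so the sets $X_g\cap E^0$ show that $\lambda$ is $H$-thin on $E^0$. Hence $E^0\in\mc B$.

The layers of $\iota$ on $E\setminus E^0$ are $H$-free, so it remains to show that $\iota$ is a $(k-1)$-layering of this set. Let $Z\subseteq E\setminus E^0$ be connected, and let $y\in N_{E\setminus E^0}(Z)$ satisfy $i:=\iota(y)<\min\iota(Z)$. Then $X_i$ is disjoint from $N[Z]$, and $\lambda>\mu(X_i)$ on $Z\cup\{y\}$. Take a shortest path $P$ in $X_i\cup\{y\}$ from $y$ to a vertex $x$ with $\lambda(x)=\mu(X_i)$. The set $W:=Z\cup(V(P)\setminus\{x\})$ is connected and $\lambda(x)<\mu(W)$, so $x\in B_k(W)$. Lemma~\ref{lem:prepend}(1) gives $y\in B_{k-1}(Z)$. This proves Claim~\ref{cl:uncross}.
\end{proof}

\begin{claim}\label{cl:forest}
Let $1\le j\le k$ and $V\subseteq Y$. Then $V$ has a subset $E\in(h+3)^{j-1}\Lambda^j\mc B$ such that:
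\begin{itemize}
\item if $j<k$, then for every component $A$ of $V\setminus E$, the set $B_j(A)$ is $H$-free and contains $N_V(A)$;
\item if $j=k$, then $V\setminus E\in\mc B$.
\end{itemize}
\end{claim}

\begin{proof}[Subproof]
We use induction on $j$. For $j=1$, let $E$ be the union of the components $A$ of $V$ with $B_1(A)\ne\emptyset$. These are tame, so $E\in\Lambda\mc B$, and the other components are as required.

Let $j\ge2$. We grow a rooted forest whose nodes are connected subsets of $V$, and whose roots are the components of $V$. Each node $U$ is treated in one of three ways.
\begin{itemize}
\item[(a)] If $B_j(U)$ is $H$-free and $j<k$, then $U$ has no children.
\item[(b)] If $B_j(U)$ is $H$-free and $j=k$, put $I_U:=\{y\in U:\lambda(y)=\mu(U)\}$. The children of $U$ are the components of $U\setminus I_U$.
\item[(c)] If $B_j(U)$ contains a copy $K$ of $H$, we choose the children as follows.
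\end{itemize}

For each $v\in K$, apply the induction hypothesis to $U_v:=U\setminus N(v)$, obtaining a set $E_v$. Let $\mc X$ consist of all components of all the sets $U_v\setminus E_v$. If $X$ is a component of $U_v\setminus E_v$, then $B_{j-1}(X)$ is $H$-free and contains $N_{U_v}(X)$. Every other vertex $z\in N_U(X)$ is adjacent to $v$, and Lemma~\ref{lem:prepend}(1), applied to the edge $vz$, gives $z\in B_{j-1}(X)$. So Claim~\ref{cl:uncross} applies with $j-1$. We take the members $D$ of the resulting collection as the children of $U$; thus
\begin{equation}\label{eq:child}
N_U(D)\subseteq B_{j-1}(D).
\end{equation}
They are proper subsets of $U$, because every $v\in K$ has a neighbour in $U$.

Let $F_U$ be the set of vertices of $U$ in no child. It is covered by the common neighbourhood of $K$, the $h$ sets $E_v$, and the remainder from Claim~\ref{cl:uncross}. Since $1+h(h+3)^{j-2}+2\le(h+3)^{j-1}$, we have
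\begin{equation}\label{eq:layer}
F_U\in(h+3)^{j-1}\Lambda^{j-1}\mc B.
\end{equation}

This defines a finite forest in which any two nodes, neither an ancestor of the other, are anticomplete. Let $E$ be the union of the sets $F_U$ over the nodes of type (c). Give the nodes distinct numbers in order of nondecreasing depth, and label the vertices of $F_U$ by the number of $U$.

Suppose that $y\in F_U$ has a neighbour in a connected set $Z\subseteq E$ whose new labels all exceed that of $y$. Each vertex of $Z$ lies in a child of $U$ or in a node anticomplete to $U$. Hence $Z$ lies in a single child of $U$, and \eqref{eq:child} gives $y\in B_{k-1}(Z)$. The new labelling is therefore a $(k-1)$-layering of $E$. By \eqref{eq:commute} and \eqref{eq:layer}, $E\in(h+3)^{j-1}\Lambda^j\mc B$.

If $j<k$, the components of $V\setminus E$ are the nodes $A$ of type (a). Every vertex of $N_V(A)$ lies in $F_U$ for some proper ancestor $U$ of $A$, and so belongs to $B_j(A)$ by \eqref{eq:child}.

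If $j=k$, then $I:=V\setminus E$ is the union of the sets $I_U$. For $y\in I_U$ put $X_y:=U\cap I$. Every $x\in N_I(X_y)$ lies in $I_{U'}$ for some proper ancestor $U'$ of $U$. Then $\lambda(x)=\mu(U')<\mu(U)$, so $x$ belongs to the $H$-free set $B_k(U)$. Thus $\lambda$ is $H$-thin on $I$, and $I\in\mc B$. This proves Claim~\ref{cl:forest}.
\end{proof}

Taking $j=k$ and $V=Y$ in Claim~\ref{cl:forest} proves Theorem~\ref{thm:decomp}.
\end{proof}

\section{Biclique-free parts and chordal parts}\label{sec:parts}

Both partition theorems follow from Theorem~\ref{thm:decomp} by induction on the parameter of the layering. In each case the main task is to handle thin layerings.

\subsection{Fewer parts of larger size}
Theorem~\ref{thm:partition} is obtained by iterating the following lemma.

\begin{lemma}\label{lem:round}
For all $k,\ell\ge1$ there is an integer $b\ge2$ with the following property. Let $m\ge3$ and $s\ge2\ell$, and put $m':=m-\lceil(m-2)/b\rceil$. If $G$ is $\overline{mK_s}$-free and has no induced $(k,\ell)$-broom, then $V(G)$ is the union of at most $(ms)^b$ sets that are $\overline{m'K_{bs}}$-free.
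\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:partition}, assuming Lemma~\ref{lem:round}]
Let $T$ be the $(k,\ell)$-broom. An $\overline{mK_s}$-free graph is also $\overline{mK_{2\ell s}}$-free. Apply Lemma~\ref{lem:round} to it, then to each resulting set, and so on, until the excluded graph has two parts. Since $0\le m'-2\le(1-1/b)(m-2)$, this takes at most $L:=\lceil b\log m\rceil$ rounds. The part size never exceeds $t:=2\ell b^Ls\le m^{O_T(1)}s$. We end with at most $(mt)^{bL}\le(ms)^{O_T(\log m)}$ sets, all $K_{t,t}$-free, and we may take them to be disjoint. This proves Theorem~\ref{thm:partition}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For real $d\in(0,m-2]$ and an integer $t\ge s$, let $\mc M(d,t)$ be the family of $\overline{(m-\lceil d\rceil)K_t}$-free subsets of $V(G)$. The excluded graph is connected and contains $K_{2\ell,2\ell}$. So $\mc M(d,t)$ is closed under unions of pairwise anticomplete sets, and by Lemma~\ref{lem:prepend}(2) it contains all tame sets.

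Put $b_1:=2$ and $b_j:=2b_{j-1}^{\,j}$ for $j\ge2$. We show by induction on $j$ that for all such $d$ and $t$,
\begin{equation}\label{eq:rank}
\Lambda_j\mc M(d,t)\subseteq(ms)^{b_j}\mc M(d/b_j,\,b_jt).
\end{equation}
This suffices, with $b=b_k$. Indeed, any injective labelling of $V(G)$ is a $k$-layering, so $V(G)\in\Lambda_k\mc M(m-2,s)$.

Let $Y\in\Lambda_1\mc M(d,t)$. In each component of $Y$, the vertices of least label form a member of $\mc M(d,t)$, and the components left after deleting them are tame. Hence $Y\in2\mc M(d,t)$, which gives \eqref{eq:rank} for $j=1$.

Now let $j\ge2$. Put $r:=\lceil d/2\rceil$ and $H:=\overline{rK_s}$, and note that
\begin{equation}\label{eq:r}
2r\le\lceil d\rceil+1\le m-1.
\end{equation}
Let $\mc B$ be as in Theorem~\ref{thm:decomp}, with $j$ in place of $k$ and $\mc F=\mc M(d,t)$.

\begin{claim}\label{cl:thin}
$\mc B\subseteq\mc M(d/2,2t)$.
\end{claim}

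\begin{proof}[Subproof]
Suppose that $Y\in\mc B$ contains a copy $J$ of $\overline{(m-r)K_{2t}}$. Then $Y$ is not tame, and by \eqref{eq:r} it is not $H$-free. It is not complete to a copy of $H$, since $G$ is $\overline{mK_s}$-free. So $Y$ has an $H$-thin layering with layers in $\mc M(d,t)$.

Let $\mu$ be the largest label on $J$. Call a part of $J$ \emph{high} if at least $t$ of its vertices have label $\mu$, and \emph{low} otherwise. A low part has at least $t\ge s$ vertices of label less than $\mu$. At most $m-\lceil d\rceil-1$ parts are high, so at least $\lceil d\rceil+1-r\ge r$ parts are low.

Choose $y\in J$ of label $\mu$, in a high part if there is one. If there is none, then all $m-r\ge r+1$ parts are low. In either case $y$ is complete to $r$ low parts. Thus the neighbours of $y$ with smaller labels contain a copy of $H$. But they all lie in $N_Y(X_y)$, a contradiction. This proves Claim~\ref{cl:thin}.
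\end{proof}

Write $a:=b_{j-1}$, and note that $|H|+3\le ms$ by \eqref{eq:r}. We apply Theorem~\ref{thm:decomp} and Claim~\ref{cl:thin}, and then apply \eqref{eq:commute} and the induction hypothesis $j$ times. This gives
\[\Lambda_j\mc M(d,t)\subseteq(ms)^j\Lambda_{j-1}^j\mc M(d/2,2t)\subseteq(ms)^{j+ja}\mc M\bigl(d/(2a^j),\,2a^jt\bigr).\]
Since $j+ja\le2a^j=b_j$, we obtain \eqref{eq:rank}. This proves Lemma~\ref{lem:round}.
\end{proof}

\subsection{Chordal parts}
In this subsection $\ell=1$ and $H=\overline{K_2}$, so the $H$-free sets are the cliques. Let $\mc C$ be the family of subsets of $V(G)$ that induce chordal graphs.

\begin{lemma}\label{lem:chordal}
Let $j\ge2$, and let $Y$ have a $\overline{K_2}$-thin $j$-layering $\lambda$ with all layers in $\mc C$. Then $Y$ is the union of a member of $\Lambda_{j-1}\mc C$ and a member of $\mc C$.
\end{lemma}

\begin{proof}
We first observe the following.
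\begin{itemize}
\item[$(*)$] If $Z\subseteq Y$ is connected, then the vertices of $N_Y(Z)$ with label less than $\min\lambda(Z)$ form a clique.
\end{itemize}
Otherwise, join two nonadjacent such vertices by an induced path with interior in $Z$, and let $y$ be an interior vertex. The set $X_y$ contains $y$ but neither end of the path. So the path meets $N_Y(X_y)$ on both sides of $y$, which is impossible since $N_Y(X_y)$ is a clique.

Let $S$ be the set of $y\in Y$ such that $y\in B_{j-1}(Z)$ for every connected $Z\subseteq Y$ with $y\in N(Z)$ and $\lambda(y)<\min\lambda(Z)$. Then $S\in\Lambda_{j-1}\mc C$. Suppose that $Y\setminus S$ contains an induced cycle $C$ of length at least four, and let $\mu$ be the largest label on $C$.

The layers are chordal, so $C$ has a vertex $b$ of smaller label. By $(*)$, applied to a maximal subpath of $C$ with all labels equal to $\mu$, the vertices of $C$ with smaller labels form a clique. Hence $b$ has a nonneighbour $y$ on $C$ with $\lambda(y)=\mu$. Since $y\notin S$, there is a connected $Z\subseteq Y$ with $\min\lambda(Z)>\mu$ and $y\in N(Z)\setminus B_{j-1}(Z)$.

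By $(*)$ again, $N(Z)$ meets $C$ in $y$ and at most one other vertex, which is adjacent to $y$. So one of the two paths of $C$ from $y$ to $b$ meets $N[Z]$ only in $y$. Follow it from $y$ to its first vertex $x$ of label less than $\mu$, and call this subpath $P$. The set $W:=Z\cup(V(P)\setminus\{x\})$ is connected and $\lambda(x)<\min\lambda(W)$, so $x\in B_j(W)$. Lemma~\ref{lem:prepend}(1) gives $y\in B_{j-1}(Z)$, a contradiction. Thus $Y\setminus S\in\mc C$. This proves Lemma~\ref{lem:chordal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
We use induction on $m$. For $m=1$ the graph is complete. Let $m\ge2$, suppose that $q$ parts suffice for $m-1$, and let $G$ be $\{P_k,\overline{mK_2}\}$-free. Every set complete to a copy of $\overline{K_2}$ then lies in $q\mc C$.

Put $q_1:=1$ and $q_j:=5^jq_{j-1}^{\,j}(q+q_{j-1})$ for $j\ge2$. We claim that $\Lambda_j\mc C\subseteq q_j\mc C$. For $j=1$ this holds because distinct layers are anticomplete. For $j\ge2$, let $\mc B$ be as in Theorem~\ref{thm:decomp}, with $j$ in place of $k$ and $\mc F=\mc C$. Lemma~\ref{lem:chordal} and induction on $j$ give $\mc B\subseteq(q+q_{j-1})\mc C$. The claim now follows from Theorem~\ref{thm:decomp} and \eqref{eq:commute}.

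An injective labelling shows that $V(G)\in\Lambda_k\mc C$, so $q_k$ parts suffice. This proves Theorem~\ref{thm:chordal}.
\end{proof}

\section{Pruning skeletons in $(c,t)$-sparse graphs}\label{sec:trees}

This section proves Theorem~\ref{thm:sparse}. Let $G,\Gamma,c,t$ be as in its statement, and put $\eps:=c/4<1/8$. As in~\cite[Section 4]{NO}, we first build a skeleton by adding roots, an idea that goes back to~\cite{SSS}, and then find the tree inside it.

A \emph{$(D,0)$-skeleton} is a single vertex, its root. For $i\ge1$, a \emph{$(D,i)$-skeleton} with root $v$ consists of $v$ and at least $D$ \emph{branches}. The branches are $(D,i-1)$-skeletons that avoid $v$, and their roots are distinct neighbours of $v$ in $G$. Here a skeleton \emph{avoids} $y$ if no vertex occurring in it in a position other than the root lies in $N_\Gamma[y]$. Different branches may overlap. To \emph{prune} a skeleton is to delete branches at any level.

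In~\cite[Lemma 4.5]{NO}, making a $(D,i)$-skeleton avoid one more vertex reduces $D$ by a factor of about $\eps^{i+1}$. We lose only a factor of $\eps$.

\begin{lemma}\label{lem:prune}
Let $S$ be a $(D,i)$-skeleton with $D\ge t/\eps$. For all but at most $\eps^{-i}t$ vertices $y$, we can prune $S$ to an $(\eps D,i)$-skeleton that avoids $y$.
\end{lemma}

\begin{proof}
Call $y$ \emph{exceptional} for $S$ if no such pruning exists. We use induction on $i$, and for $i=0$ no vertex is exceptional. Let $i\ge1$, and let $A$ be the set of roots of the branches. By sparseness, fewer than $t$ vertices have more than $(1-4\eps)|A|$ neighbours in $A$ in $\Gamma$. By induction and double counting, at most $\eps^{-(i-1)}t/(2\eps)$ vertices are exceptional for more than $2\eps|A|$ branches. Together these account for at most $t+\frac12\eps^{-i}t\le\eps^{-i}t$ vertices.

For any other vertex $y$, at least $4\eps|A|-1-2\eps|A|\ge\eps D$ branches have their root outside $N_\Gamma[y]$ and do not have $y$ as an exceptional vertex. Keep these branches and prune them to avoid $y$. This proves Lemma~\ref{lem:prune}.
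\end{proof}

\begin{lemma}\label{lem:build}
Let $D\ge t$ and $i\ge0$. If a subgraph $J$ of $G$ contains no $(D,i)$-skeleton, then $J$ has at most $i\eps^{-i}D|J|$ edges.
\end{lemma}

\begin{proof}
For $i=0$ the graph $J$ has no vertices. Assume the statement for $i$, and let $J$ contain no $(D,i+1)$-skeleton. Let $X$ be the set of roots of $(D/\eps,i)$-skeletons in $J$. By induction, at most $i\eps^{-i-1}D|J|$ edges have no end in $X$.

Consider the pairs $(v,y)$ with $v\in X$ and $vy\in E(J)$. Call such a pair \emph{good} if some $(D,i)$-skeleton in $J$ with root $v$ avoids $y$. By Lemma~\ref{lem:prune}, for each $v$ at most $\eps^{-i}t$ pairs are not good. For each $y$ fewer than $D$ pairs are good, since otherwise $y$ is the root of a $(D,i+1)$-skeleton. Hence at most $(\eps^{-i}t+D)|J|\le\eps^{-i-1}D|J|$ edges meet $X$. This proves Lemma~\ref{lem:build}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
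Let $n:=|T|$, and let $\rho\le n/2$ be the radius of $T$. Root $T$ at a centre $u_1$, and list its vertices as $u_1,\dots,u_n$ with every parent before its children. Let $d_a$ be the depth of $u_a$, and put $D:=n\eps^{-n-\rho}t$. Since
\[2\rho\eps^{-\rho}D\le n^2\eps^{-2n}t<\eps^{-3n}t,\]
Lemma~\ref{lem:build} gives a $(D,\rho)$-skeleton in $G$.

For $p=1,\dots,n$ we find distinct vertices $x_1,\dots,x_p$ such that:
\begin{itemize}
\item the map $u_a\mapsto x_a$ embeds $T[\{u_1,\dots,u_p\}]$ in $G$ as a subgraph that is induced in $\Gamma$; and
\item each $x_a$ is the root of an $(\eps^{p-1}D,\rho-d_a)$-skeleton $S_a$ that avoids $x_b$ for all $b\le p$ with $b\ne a$.
\end{itemize}
The skeleton just found settles $p=1$. Let $p<n$, and let $u_a$ be the parent of $u_{p+1}$. The skeleton $S_a$ has at least $\eps^{p-1}D>p\eps^{-\rho}t$ branches, and $\eps^{p-1}D\ge t/\eps$. By Lemma~\ref{lem:prune}, some branch has a root that is exceptional for none of $S_1,\dots,S_p$. Call this branch $S_{p+1}$ and its root $x_{p+1}$.

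Since $S_a$ avoids $x_b$ for all $b\le p$ with $b\ne a$, the first condition holds for $p+1$, and $S_{p+1}$ avoids these $x_b$. Being a branch of $S_a$, it also avoids $x_a$. Pruning $S_1,\dots,S_p$ to avoid $x_{p+1}$ now gives the second condition. The case $p=n$ proves Theorem~\ref{thm:sparse}.
\end{proof}

The exponent in Theorem~\ref{thm:sparse} has the right order. Fix a tree $T$ with $n\ge6$ vertices, let $c\to0$, and take the random graph with edge probability $1-2c$ on $N=\lfloor(2c)^{-(n-3)/2}\rfloor$ vertices. The expected number of copies of $T$ is at most $N^n(2c)^{\binom{n-1}2}\le2c$. By the Chernoff bound, with high probability the graph has average degree at least $N/2$ and is $(c,t)$-sparse with $t=O(c^{-1}\log N)$.

\section{Concluding remarks}\label{sec:end}

One would like to replace $(ms)^{C\log m}$ in Theorem~\ref{thm:main} by $(ms)^C$. We have not proved this. By the comparison in the introduction, it would imply that the $P_k$-free class is polynomially $\chi$-bounded for every $k$. Our $C$ also grows very quickly with $T$, so Theorem~\ref{thm:NO} remains numerically better when $m$ is small in terms of $k$.

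We finish with another route to Theorem~\ref{thm:NO} that was considered in~\cite{NO}. A graph $F$ is \emph{$(\eps,\chi)$-dense} if $\chi(F\setminus N[v])<\eps\chi(F)$ for every vertex $v$. A hereditary class is \emph{$\chi$-dense} if for each $\eps>0$ there is $\delta>0$ such that every member $G$ has an $(\eps,\chi)$-dense induced subgraph of chromatic number at least $\delta\chi(G)$. Nguyen and Oum observed that this property implies Ramsey-type bounds, and asked whether the $P_k$-free classes have it. For $k\ge6$ they do not.

\begin{proposition}\label{prop:dense}
For every $n\ge2$ there is a $P_6$-free graph $G$ with $\chi(G)\ge\binom n2$ in which every $(\frac12,\chi)$-dense induced subgraph has chromatic number at most $4n$.
\end{proposition}

\begin{proof}
Let $B$ be the graph whose vertices are $n$ points and all $\binom n2$ pairs of these points. Two pairs are adjacent if they are disjoint, a point is adjacent to the pairs containing it, and the points form a stable set.

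The vertices anticomplete to an edge $\{ab,cd\}$ are the pairs $ac,ad,bc,bd$ and the points other than $a,b,c,d$. Those anticomplete to an edge $\{a,ab\}$ are the points $x\ne a,b$ and the corresponding pairs $bx$. Neither set contains an induced $P_3$, so $B$ is $P_6$-free.

Let $G_0:=K_1$, and obtain $G_{j+1}$ from $B$ by substituting a copy of $G_j$ for every point. Since $P_6$ is prime with respect to substitution, $G:=G_n$ is $P_6$-free.

Consider a proper colouring of $G_{j+1}$. The pairs of one colour form a star or a triangle, so they cover at least as many points as there are pairs. Hence for some point, the pairs containing it receive at least $(n-1)/2$ colours. None of these colours appears on the copy of $G_j$ at that point. Thus $\chi(G_{j+1})\ge\chi(G_j)+(n-1)/2$, and so $\chi(G)\ge\binom n2$.

Let $F$ be a $(\frac12,\chi)$-dense induced subgraph of $G$, and put $f:=\chi(F)$. Set $C_n:=G$. For $j=n,\dots,1$, let $C_{j-1}$ be one of the $n$ substituted copies of $G_{j-1}$ in $C_j$, chosen with $\chi(F\cap C_{j-1})$ maximum. These copies are pairwise anticomplete, and the pairs can be coloured with $n$ colours. So $\chi(F\cap C_j)\le\chi(F\cap C_{j-1})+n$. The least $i$ with $\chi(F\cap C_i)\ge f/2$ therefore satisfies $\chi(F\cap C_i)\le f/2+n$.

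By density, every vertex of $F$ outside $C_i$ has a neighbour in $C_i$. But $N(C_i)$ is the union of at most $n$ stable sets, namely the pairs through one point in each $C_j$ with $j>i$. Hence $f\le f/2+2n$. This proves Proposition~\ref{prop:dense}.
\end{proof}

The graph $B$ contains an induced $P_5$ when $n\ge3$, so this construction does not decide whether the $P_5$-free class is $\chi$-dense.

\end{document}
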